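\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fG}{\mathcal{G}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{A short proof of the measurable Vizing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Greb\'ik's theorem that a Borel graph of maximum degree $\Delta$ has a $\mu$-measurable proper edge coloring with $\Delta+1$ colors for every Borel probability measure $\mu$.
The original proof counts a large family of iterated Vizing chains at each uncolored edge.
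We build a single chain greedily, by moving the uncolored edge down a potential that keeps the chain from running into itself.
\end{abstract}

\maketitle

\section{Introduction}

By \emph{Vizing's theorem} \cite{Viz}, $\Delta+1$ colors suffice to properly color the edges of a finite simple graph of maximum degree $\Delta$.
The classical proof adds one edge at a time to a partial coloring.
It makes room for the new edge by recoloring a \emph{Vizing chain}, which consists of a fan followed by an alternating path.

This paper concerns the same problem for a \emph{Borel graph} $\fG=(V,\fB,E)$, that is, a simple graph whose vertices form a standard Borel space $(V,\fB)$ and whose edge set is Borel.
A Borel proper edge coloring with $2\Delta-1$ colors exists by the work of Kechris, Solecki and Todor\v{c}evi\'c \cite{KST}.
Marks \cite{Mar} showed that this number cannot be lowered, and asked whether Vizing's bound is restored when a null set may be ignored.
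For invariant measures, Cs\'oka, Lippner and Pikhurko \cite{CLP} obtained $\Delta+O(\sqrt\Delta)$ colors, and Greb\'ik and Pikhurko \cite{GP} obtained $\Delta+1$.
Greb\'ik \cite{Gre} then settled the question for all measures, and it is his theorem that we reprove.

\begin{theorem}[Greb\'ik \cite{Gre}]\label{thm:main}
Suppose that all degrees of a Borel graph $\fG=(V,\fB,E)$ are at most $\Delta\in\mathbb N$.
For every Borel probability measure $\mu$ on $V$, some Borel map $c:E\to[\Delta+1]$ gives distinct colors to the edges at $v$ for $\mu$-almost every $v\in V$.
\end{theorem}

The difficulty is that alternating paths can be long, so that successive recolorings need not converge.
The remedy introduced in \cite{GP} is to cut the path and start a new Vizing chain at the cut.
On finite graphs, Bernshteyn \cite{Ber} repeated this an unbounded number of times, and Christiansen \cite{Chr} showed that pieces of bounded length are enough, see also \cite{BD}.
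In each case one has to deal with later pieces that run into earlier ones.
The proof in \cite{Gre} uses three pieces.
Building on \cite{GP}, it classifies the possible cuts and counts those that give valid chains; it then augments finite and infinite chains in a transfinite induction.
This is the only earlier proof of Theorem~\ref{thm:main} that we know of, and it is the one outlined in the survey \cite{GV}.
A recent randomized method of Bernshteyn, Bowen and Weilacher \cite{BBW} also handles arbitrary measures, and even multigraphs, with $\lfloor 3\Delta/2\rfloor$ colors.

Our new ingredient is a rule that says where to cut.
We fix a positive function $h$ on the vertices, the \emph{potential}, whose sum over the alternating paths starting next to $x$ is at most $\lambda h(x)$, where $\lambda$ is a constant.
If the current fan is centered at $x$, we cut the path as soon as $h$ drops below $h(x)/\lambda^2$.
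This happens after boundedly many edges.
Moreover, the next path stays below the level $h(x)/\lambda$, while everything recolored before the current path lies at or above that level.
Thus the chain is automatically valid, and there is no need to classify cuts or to count chains.
Since the potential decays geometrically, the chain is also cheap enough for one application of Ekeland's variational principle to finish the proof.
Only finite chains are ever recolored.

Several other ingredients are borrowed.
Proposition~\ref{pr:fan} is Vizing's fan argument.
The bound \eqref{eq:overlap}, and the idea of making consecutive pairs of colors equal or disjoint, go back to \cite{GP}.
From \cite{Gre} we take the idea of weighing chains by a Radon--Nikodym cocycle that has first been made bounded on edges; for the latter step see also Kuhn \cite{Kuh}.
Performing well-separated finite modifications simultaneously is a standard device, see \cite{EL}.
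We prove everything that we use, apart from the general facts quoted in Section~\ref{sec:prelim}.

Section~\ref{sec:edge} contains the combinatorial argument and involves no measure.
Section~\ref{sec:potential} constructs the weights and the potential, Section~\ref{sec:improve} uses them to improve a Borel partial coloring, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We may assume that $\Delta\ge1$. Throughout the paper,
\[
\lambda=2(\Delta+1)^3,\qquad \ell=\lambda^3+1,\qquad \theta=\frac1{\ell+2}.
\]
The set of colors is $[\Delta+1]=\{1,\dots,\Delta+1\}$.
We write $xy$ for the edge $\{x,y\}$, $B(x,r)$ for the set of vertices at graph distance at most $r$ from $x$, and $N[x]=B(x,1)$.
For a nonnegative function $f$ and a countable set $S$ of vertices, $f(S)$ means $\sum_{v\in S}f(v)$.

\medskip
{\bf Borel graphs.}
Let $[x]_\fG$ be the connected component of $x$, and $[A]_\fG$ the union of the components that meet $A$.
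The Lusin--Novikov theorem \cite[Theorem~18.10]{Kec} states that a Borel relation with countable sections is a countable union of graphs of Borel partial functions.
Hence summing over a component, quantifying over it, and choosing among countably many candidates can all be done in a Borel way.
We also use that a Borel graph of bounded degree has a Borel proper vertex coloring with finitely many colors \cite[Proposition~4.6]{KST}.

\medskip
{\bf Measures.}
A Borel probability measure $\nu$ on $V$ is \emph{quasi-invariant} if $[A]_\fG$ is null for every null Borel set $A$.
In that case a property that holds almost everywhere holds on all of $[x]_\fG$ for almost every $x$.
Such a measure has a \emph{Radon--Nikodym cocycle} \cite[Section~8]{KM}.
This is a positive Borel function $\rho$ on pairs of vertices from the same component, such that $\rho(x,y)\rho(y,z)=\rho(x,z)$ on almost every component, and such that the \emph{mass transport principle}
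\begin{equation}\label{eq:MT}\tag{MT}
\int\sum_{y\in[x]_\fG}F(x,y)\rho(x,y)\,d\nu(x)=\int\sum_{x\in[y]_\fG}F(x,y)\,d\nu(y)
\end{equation}
holds for all Borel $F$ with values in $[0,\infty]$.

\medskip
{\bf Variational principle.}
We need only the following weak form, whose standard proof we recall.

\begin{proposition}[Ekeland \cite{Eke}]\label{pr:ekeland}
Let $(X,\delta)$ be a nonempty complete pseudometric space, $f:X\to[0,\infty)$ be continuous and $\varepsilon>0$.
Then some $p\in X$ satisfies $f(p)-f(q)\le\varepsilon\delta(p,q)$ for all $q\in X$.
\end{proposition}

\begin{proof}
Write $q\preceq p$ if $\varepsilon\delta(p,q)\le f(p)-f(q)$; this is a closed preorder.
Starting anywhere, choose $p_{n+1}\preceq p_n$ with $f(p_{n+1})\le\inf_{q\preceq p_n}f(q)+2^{-n}$.
The distances $\delta(p_n,p_{n+1})$ are summable, so $p_n$ converges to some $p$, and $p\preceq p_n$ for all $n$.
Hence every $q\preceq p$ has $f(q)\ge f(p)$, which gives the claim.
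\end{proof}

\section{Edge colorings}\label{sec:edge}

In this section $(V,E)$ is a countable graph with degrees at most $\Delta$.
A \emph{partial coloring} is a partial map $c$ from $E$ to $[\Delta+1]$ under which no two edges at a vertex have the same color.
Let $U_c$ be the set of uncolored edges, and $u_c(v)$ the number of those that contain $v$.
A color is \emph{missing} at $v$ if no edge at $v$ has it. Every vertex has a missing color.

For partial colorings $c$ and $d$, let $D(c,d)$ be the set of endpoints of the edges on which they differ, including the edges colored by just one of them.
We say that passing from $c$ to $d$ \emph{eliminates} $e\in U_c$ if $U_d=U_c\setminus\{e\}$, and that it \emph{moves $e$ to $e'$} if $U_d=(U_c\setminus\{e\})\cup\{e'\}$.

\subsection{Alternating paths and fans}

For colors $\alpha\ne\beta$, let $P_c(z,\alpha/\beta)$ be the component of $z$ in the graph on $V$ formed by the edges of colors $\alpha$ and $\beta$.
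If $\beta$ is missing at $z$, this is a path starting at $z$, which may be infinite or a single vertex.
Its \emph{interior} vertices are those at which both colors appear.

Let $m_c(z)$ be the least color missing at $z$.
The \emph{reach} $R_c(x)$ of a vertex $x$ is the set of all vertices on the paths
\[
P_c(z,\alpha/m_c(z)),\qquad z\in N[x],\quad \alpha\ne m_c(z).
\]
Note that $N[x]\subseteq R_c(x)$. For every vertex $v$ we have
\begin{equation}\label{eq:overlap}
|\{x:v\in R_c(x)\}|\le\binom{\Delta+1}{2}\cdot2\cdot(\Delta+1)\le\frac\lambda2,
\end{equation}
because once the pair of colors is chosen, $z$ is one of at most two ends of the path through $v$, and $x\in N[z]$.

\begin{proposition}[Vizing's fan]\label{pr:fan}
Let $d$ be a partial coloring, $xy\in U_d$, and let $m(v)$ be a color missing at $v$ for each neighbor $v$ of $x$.
Then one of the following holds.
\begin{enumerate}[(a)]
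\item We can eliminate $xy$ by changing only edges at $x$.
\item There is a color $\beta$, not missing at $x$, with the following property.
For every $\alpha$ missing at $x$, we can move $xy$ to an edge $xz$ with $m(z)=\beta$ by changing only edges at $x$, so that in the new coloring $d'$ the color $\alpha$ is missing at $x$, the color $\beta$ is missing at $z$, and $P_{d'}(z,\alpha/\beta)$ avoids $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal sequence $y=z_0,\dots,z_k$ of distinct neighbors of $x$ with $d(xz_{i+1})=m(z_i)$ for $i<k$.
For $i\le k$, obtain $d_i$ from $d$ by giving $xz_s$ the color $m(z_s)$ for all $s<i$ and leaving $xz_i$ uncolored.
Then $d_i$ is a partial coloring in which $m(z_i)$ is missing at $z_i$, and $x$ misses the same colors as in $d$.
Let $\beta=m(z_k)$.
If $\beta$ is missing at $x$, give this color to $xz_k$ in $d_k$ to get (a).

Otherwise, by maximality, $\beta=d(xz_{j+1})=m(z_j)$ for some $j<k$.
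Let $\alpha$ be missing at $x$ and put $P=P_{d_j}(z_j,\alpha/\beta)$.
If $P$ avoids $x$, take $d'=d_j$ and $z=z_j$.
If not, then $P$ has ends $z_j$ and $x$, and its last edge is $z_{j+1}x$.
As $z_k$ misses $\beta$ in $d_j$ and is not one of these ends, $z_k\notin P$.
Passing from $d_j$ to $d_k$ changes the $\alpha/\beta$-subgraph only by replacing $xz_{j+1}$ with $xz_j$.
So the component of $x$ keeps its vertex set, and we can take $d'=d_k$ and $z=z_k$.
\end{proof}

In case (b) the new path contains no changed edge, since it avoids $x$. Therefore
\begin{equation}\label{eq:subpath}
P_{d'}(z,\alpha/\beta)\subseteq P_d(z,\alpha/\beta).
\end{equation}

\subsection{Moving down a potential}

For the rest of the section fix a partial coloring $c$ and write $m=m_c$ and $R=R_c$.
These always refer to $c$, even after some edges have been recolored.
Fix also a \emph{potential} for $c$, by which we mean a function $h:V\to(0,\infty)$ with
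\[
h(R(x))\le\lambda h(x)\qquad\text{for every }x\in V.
\]
In particular,
\begin{equation}\label{eq:levels}
h\le\lambda h(x)\ \text{ on }R(x),\qquad\qquad h\ge h(x)/\lambda\ \text{ on }N[x],
\end{equation}
where the second bound holds because $x\in R(v)$ for $v\in N[x]$.
Put $S(x)=R(x)\cap B(x,\ell)$, a finite set that contains $N[x]$.

\begin{definition}
A \emph{position} is a tuple $(d,x,z,\alpha)$, where $d$ is a partial coloring, $xz\in U_d$ and $\alpha\ne m(z)$ is a color, such that
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item in $d$, the color $\alpha$ is missing at $x$ and $m(z)$ is missing at $z$,
\item all vertices of $P_d(z,\alpha/m(z))$ lie in $R(x)\setminus\{x\}$,
\item $h\ge h(x)/\lambda$ on $D(c,d)$.
\end{enumerate}
\end{definition}

The next proposition is the main step of the proof.

\begin{proposition}\label{pr:step}
Let $(d,x,z,\alpha)$ be a position.
Then either $xz$ can be eliminated by changing only edges inside $S(x)$, or there is $x'\in S(x)$ with $h(x')<h(x)/\lambda^2$ such that, by changing only edges inside $S(x)\cup S(x')$, we can eliminate $xz$ or move it to the edge $x'z'$ of a position $(d',x',z',\alpha')$.
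\end{proposition}

\begin{proof}
Put $\beta=m(z)$ and $P=P_d(z,\alpha/\beta)$.
Call a vertex $v$ \emph{low} if $h(v)<h(x)/\lambda^2$.
By \eqref{eq:levels}, $z$ is not low.
Since $h(R(x))\le\lambda h(x)$, at most $\lambda^3$ vertices of $P$ are not low.

If no interior vertex of $P$ is low, then $P$ has at most $\ell$ vertices and so lies in $S(x)$.
Swapping $\alpha$ and $\beta$ on $P$ and giving $xz$ the color $\alpha$ eliminates $xz$.

Otherwise let $x'$ be the first low interior vertex of $P$, and $y'$ its predecessor.
The part of $P$ from $z$ to $x'$ has at most $\ell$ vertices and so lies in $S(x)$.
Uncolor $x'y'$, swap $\alpha$ and $\beta$ on the part of $P$ from $z$ to $y'$, and give $xz$ the color $\alpha$.
This moves $xz$ to $x'y'$; call the resulting partial coloring $d^*$.
By (P3) and the choice of $x'$,
\begin{equation}\label{eq:record}
h\ge h(x')\ \text{ on }D(c,d^*).
\end{equation}
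On $R(x')$ we have $h\le\lambda h(x')<h(x)/\lambda$. So (P3) and \eqref{eq:levels} give
\begin{equation}\label{eq:fresh}\tag{$*$}
R(x')\cap\bigl(D(c,d)\cup\{x,z\}\bigr)=\emptyset.
\end{equation}

Let $v\in N[x']$.
By \eqref{eq:fresh}, $v\notin\{x,z\}$ and $m(v)$ is missing at $v$ in $d$.
It is still missing in $d^*$: if $v\in D(d,d^*)$, then $v$ is an interior vertex of $P$, and so $m(v)\notin\{\alpha,\beta\}$.
We may therefore apply Proposition~\ref{pr:fan} to $d^*$, the edge $x'y'$ and $m$, with the fan centered at $x'$.
In case (a) we are done.
In case (b) we are given a color $\beta'$ that is not missing at $x'$ in $d^*$, and we choose
\[
\alpha'=\begin{cases}
m(x')&\text{if }\beta'\notin\{\alpha,\beta\},\\
d(x'y')&\text{if }\beta'\in\{\alpha,\beta\}.
\end{cases}
\]
This color is missing at $x'$ in $d^*$, and the pair $\{\alpha',\beta'\}$ is disjoint from $\{\alpha,\beta\}$ in the first case and equal to it in the second.
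Let $d'$ and $z'$ be the resulting coloring and vertex, so that $m(z')=\beta'$.
Then $(d',x',z',\alpha')$ satisfies (P1).
It satisfies (P3) by \eqref{eq:levels} and \eqref{eq:record}, because $D(d^*,d')\subseteq N[x']$.

To check (P2), consider $Q=P_c(z',\alpha'/\beta')$, which lies in $R(x')$ by the definition of the reach.
By \eqref{eq:fresh}, $Q$ avoids $D(c,d)$, so it is also an $\alpha'/\beta'$-component of $d$.
We claim that it is one of $d^*$ as well.
If the two pairs of colors are disjoint, then $d$ and $d^*$ have the same $\alpha'/\beta'$-subgraph.
If they are equal, then $P$ and $Q$ are components of the same subgraph, and $x,z\notin Q$ by \eqref{eq:fresh}.
Hence $Q$ avoids $P\cup\{x\}$, which contains $D(d,d^*)$.
This proves the claim.
By \eqref{eq:subpath}, the path $P_{d'}(z',\alpha'/\beta')$ is contained in $Q$. It avoids $x'$, so (P2) holds.
\end{proof}

\subsection{The weight of the chain}

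We now iterate Proposition~\ref{pr:step}.
What matters in the estimate below is that the exponent of $h(x)$ is smaller than $1$.

\begin{theorem}\label{thm:chain}
Let $h$ be a potential for $c$, and let $w:V\to(0,\infty)$ satisfy $w\le h$ and $w(N[v])\le\lambda w(v)$ for all $v\in V$.
For every $xy\in U_c$ there is a partial coloring $d$ such that $D=D(c,d)$ is finite,
\[
\sum_{v\in D}\bigl(u_c(v)-u_d(v)\bigr)w(v)\ge w(x)
\qquad\text{and}\qquad
w(D)\le\lambda^3w(x)^\theta h(x)^{1-\theta}.
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:fan} to $c$, $xy$ and $m$, with $\alpha=m(x)$ in case (b).
This eliminates $xy$ or, by \eqref{eq:subpath} and \eqref{eq:levels}, moves it to the edge $xz$ of a position.
Repeated use of Proposition~\ref{pr:step} now produces vertices $x=x_0,x_1,\dots$ with
\[
\dist(x,x_k)\le k\ell\qquad\text{and}\qquad h(x_k)\le\lambda^{-2k}h(x).
\]
Stop when the edge is eliminated, or when it has been moved to an edge $x_nz_n$ with $\lambda h(x_n)\le w(y)$.
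One of these happens after finitely many steps; let $d$ be the last coloring.
The sum in the statement is the decrease in the weight of uncolored edges, where an edge weighs as much as its two endpoints together.
We have removed weight $w(x)+w(y)$, and added either nothing or at most $w(x_n)+w(z_n)\le h(R(x_n))\le w(y)$.
This gives the first inequality.

The set $D$ is covered by the sets $S(x_k)$.
By induction on $r$ we have $w(B(x,r))\le\lambda^rw(x)$. Hence
\[
w(S(x_k))\le\lambda^{(k+1)\ell}w(x)
\qquad\text{and}\qquad
w(S(x_k))\le h(R(x_k))\le\lambda^{1-2k}h(x).
\]
Raise these bounds to the powers $\theta$ and $1-\theta$, respectively, and multiply them.
Since $\theta\ell=1-2\theta$, the resulting exponent of $\lambda$ is $2-3\theta-k$. Thus
\[
w(D)\le\sum_{k\ge0}\lambda^{2-k}w(x)^\theta h(x)^{1-\theta}\le\lambda^3w(x)^\theta h(x)^{1-\theta}.\qedhere
\]
\end{proof}

\section{Cocycle and potential}\label{sec:potential}

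From now on $\fG$ and $\mu$ are as in Theorem~\ref{thm:main}.
Both functions needed in Theorem~\ref{thm:chain} come from geometric series.
The first construction is a variant of \cite[Theorem~1.2]{Gre}.

\begin{proposition}\label{pr:measure}
There is a quasi-invariant Borel probability measure $\nu$ on $V$ with $\mu\ll\nu$ whose cocycle satisfies $\sum_{y\in N[x]}\rho(x,y)\le\lambda$ for $\nu$-almost every $x$.
\end{proposition}

\begin{proof}
Define
\[
\nu(A)=\kappa\int\sum_{x\in A\cap[o]_\fG}(2\Delta)^{-\dist(o,x)}\,d\mu(o).
\]
At most $\Delta^k$ vertices have distance $k$ from $o$, so for $A=V$ the integrand lies in $[1,2]$, and we can choose $\kappa>0$ with $\nu(V)=1$.
We have $\nu(A)=0$ exactly when $\mu([A]_\fG)=0$, so $\nu$ is quasi-invariant and $\mu\ll\nu$.
For every Borel set $A$, \eqref{eq:MT} gives
\begin{align*}
\int_A\sum_{y\in N[x]}\rho(x,y)\,d\nu(x)&=\int|A\cap N[y]|\,d\nu(y)\\
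&=\kappa\int\sum_{x\in A\cap[o]_\fG}\ \sum_{y\in N[x]}(2\Delta)^{-\dist(o,y)}\,d\mu(o).
\end{align*}
As $\dist(o,y)\ge\dist(o,x)-1$, this is at most $2\Delta(\Delta+1)\nu(A)\le\lambda\nu(A)$.
\end{proof}

We fix this $\nu$ and its cocycle $\rho$. The potential is given by the usual Neumann series.

\begin{proposition}\label{pr:potential}
For every Borel partial coloring $c$ there is a Borel function $g:V\to[1,\infty]$ with $\int g\,d\nu\le2$ such that
\[
\sum_{y\in R_c(x)}g(y)\rho(x,y)\le\lambda g(x)\qquad\text{for every }x\in V.
\]
\end{proposition}

\begin{proof}
For a Borel function $f\ge0$ put $Tf(x)=\sum_{y\in R_c(x)}f(y)\rho(x,y)$.
By \eqref{eq:MT} and \eqref{eq:overlap}, $\int Tf\,d\nu\le\frac\lambda2\int f\,d\nu$.
Hence $g=\sum_{k\ge0}\lambda^{-k}T^k\one$ has integral at most $2$, and $g=\one+\lambda^{-1}Tg$.
\end{proof}

\section{Improving colorings}\label{sec:improve}

For Borel partial colorings $c$ and $c'$ of $\fG$, set
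\[
u(c)=\int u_c\,d\nu\qquad\text{and}\qquad\delta(c,c')=\nu(D(c,c')).
\]

\begin{theorem}\label{thm:improve}
If $c$ is a Borel partial coloring with $u(c)>0$, then there is a Borel partial coloring $c'$ with $u(c')<u(c)$ and
\[
\delta(c,c')\le\lambda^4u(c)^{\theta-1}\bigl(u(c)-u(c')\bigr).
\]
\end{theorem}

\begin{proof}
Take $g$ from Proposition~\ref{pr:potential}.
The endpoints of uncolored edges form a set of measure at least $u(c)/\Delta$, while by Markov's inequality $g>\lambda/u(c)$ holds on a set of measure at most $2u(c)/\lambda<u(c)/\Delta$.
So the set $A$ of those endpoints $x$ that satisfy $g(x)\le\lambda/u(c)$ has positive measure.

For almost every $x\in A$, the functions $w(v)=\rho(x,v)$ and $h(v)=g(v)\rho(x,v)$ satisfy the assumptions of Theorem~\ref{thm:chain} on $[x]_\fG$.
This follows from Propositions~\ref{pr:measure} and~\ref{pr:potential}, the cocycle identity and quasi-invariance.
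Discard the other points of $A$.
Since $w(x)=1$ and $h(x)\le\lambda/u(c)$, for each $x\in A$ there is a partial coloring $d_x$ such that $D_x=D(c,d_x)$ is a finite subset of $[x]_\fG$ and
\begin{equation}\label{eq:local}
\sum_{v\in D_x}\bigl(u_c(v)-u_{d_x}(v)\bigr)\rho(x,v)\ge1,
\qquad
\sum_{v\in D_x}\rho(x,v)\le\lambda^4u(c)^{\theta-1}.
\end{equation}
These conditions are Borel, and $c$ has only countably many finite modifications on $[x]_\fG$, so we can choose the modification as a Borel function of $x$.

We shrink $A$ twice, keeping it Borel and of positive measure.
First we arrange that $D_x\subseteq B(x,r)$ for a fixed $r$ and all $x\in A$.
Then we intersect $A$ with a color class of a finite Borel vertex coloring of the graph that joins distinct vertices at distance at most $2r$.
Now the sets $D_x$, $x\in A$, are pairwise disjoint.
Let $c'$ be obtained from $c$ by making the changes of all $d_x$, $x\in A$, at once.
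On the edges at a vertex $v$, it agrees with $d_x$ if $v\in D_x$, and with $c$ if there is no such $x$.
So $c'$ is a Borel partial coloring.
Apply \eqref{eq:MT} to the functions $1$, $u_c(v)$ and $u_{c'}(v)$, restricted to the pairs $(x,v)$ with $x\in A$ and $v\in D_x$.
Together with \eqref{eq:local}, this yields
\[
\delta(c,c')\le\lambda^4u(c)^{\theta-1}\nu(A)\qquad\text{and}\qquad u(c)-u(c')\ge\nu(A)>0.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to apply the variational principle to a power of $u$, a familiar way of using inequalities of \L ojasiewicz type in optimization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set of Borel partial colorings contains the empty coloring, and $\delta$ is a pseudometric on it.
To see that it is complete, suppose that $\sum_n\delta(c_n,c_{n+1})<\infty$.
Put $c_\infty(e)=\alpha$ if $c_n(e)=\alpha$ for all large $n$, and leave $e$ uncolored if there is no such color $\alpha$.
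Then $c_\infty$ is a Borel partial coloring and $D(c_n,c_\infty)\subseteq\bigcup_{k\ge n}D(c_k,c_{k+1})$, so $\delta(c_n,c_\infty)\to0$.
The function $u$ is continuous, since $|u(c)-u(c')|\le\Delta\,\delta(c,c')$.

Let $c$ be given by Proposition~\ref{pr:ekeland} for $f=u^\theta$ and $\varepsilon=\theta/(2\lambda^4)$.
Suppose that $u(c)>0$, and take $c'$ from Theorem~\ref{thm:improve}.
By the concavity of $t\mapsto t^\theta$,
\[
u(c)^\theta-u(c')^\theta\ge\theta\,u(c)^{\theta-1}\bigl(u(c)-u(c')\bigr)>\varepsilon\,\delta(c,c'),
\]
which contradicts the choice of $c$.
Hence $u(c)=0$, that is, the endpoints of uncolored edges form a $\nu$-null set.
This set is also $\mu$-null.
Giving color $1$ to all uncolored edges, we obtain a Borel map $E\to[\Delta+1]$ that is proper at $\mu$-almost every vertex.
\end{proof}

\begin{thebibliography}{BBW26}

\bibitem[BBW26]{BBW}
A.~Bernshteyn, M.~Bowen and F.~Weilacher, \emph{Measurable matchings in unbalanced graphs}, arXiv:2606.11558, 2026.

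\bibitem[BD25]{BD}
A.~Bernshteyn and A.~Dhawan, \emph{Fast algorithms for Vizing's theorem on bounded degree graphs}, J. Combin. Theory Ser. B (2025); arXiv:2303.05408.

\bibitem[Ber22]{Ber}
A.~Bernshteyn, \emph{A fast distributed algorithm for $(\Delta+1)$-edge-coloring}, J. Combin. Theory Ser. B 152 (2022), 319--352.

\bibitem[Chr23]{Chr}
A.~B.~G. Christiansen, \emph{The power of multi-step Vizing chains}, Proceedings of STOC 2023; arXiv:2210.07363.

\bibitem[CLP16]{CLP}
E.~Cs\'oka, G.~Lippner and O.~Pikhurko, \emph{K\H{o}nig's line coloring and Vizing's theorems for graphings}, Forum Math. Sigma 4 (2016), e27.

\bibitem[Eke74]{Eke}
I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[EL10]{EL}
G.~Elek and G.~Lippner, \emph{Borel oracles. An analytical approach to constant-time algorithms}, Proc. Amer. Math. Soc. 138 (2010), 2939--2947.

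\bibitem[GP20]{GP}
J.~Greb\'ik and O.~Pikhurko, \emph{Measurable versions of Vizing's theorem}, Adv. Math. 374 (2020), 107378.

\bibitem[Gre25]{Gre}
J.~Greb\'ik, \emph{Measurable Vizing's theorem}, Forum Math. Sigma 13 (2025); arXiv:2303.16440.

\bibitem[GV25]{GV}
J.~Greb\'ik and Z.~Vidny\'anszky, \emph{From descriptive to distributed}, arXiv:2502.15347, 2025.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki and S.~Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem[Kuh94]{Kuh}
G.~Kuhn, \emph{Amenable actions and weak containment of certain representations of discrete groups}, Proc. Amer. Math. Soc. 122 (1994), 751--757.

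\bibitem[Mar16]{Mar}
A.~S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. 29 (2016), 579--600.

\bibitem[Viz64]{Viz}
V.~G. Vizing, \emph{On an estimate of the chromatic class of a $p$-graph}, Diskret. Analiz 3 (1964), 25--30.

\end{thebibliography}

\end{document}
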